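\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\perm}{\mathrm{perm}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\proof}{\noindent {\em Proof: }}
\newcommand{\qed}{\mbox{Q.E.D.}}

\begin{document}
\title{The Flip Without Derandomization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mulmuley's flip theorems turn arithmetic hardness conjectures into {\em explicit
proofs}, which produce in polynomial time a list of inputs containing a
counterexample to every small circuit. They assume in addition that identity
testing can be derandomized in a black box fashion. This article proves flip
theorems without that assumption. The main result says that (1) if
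$NP\not\subseteq P/poly$, the weak arithmetic form of the $P$ vs.\ $NP$
conjecture has an explicit proof in which the list is a {\em single integer
matrix}, computable in polynomial time and independent of the circuit size. We
also show that (2) for circuits with arbitrary complex constants, and for their
limits, arithmetic hardness alone gives an explicit proof if the inputs may
contain square roots of small primes.
\end{abstract}

\section{Introduction} \label{sintro}

Geometric complexity theory attaches to the class $NP$ a polynomial $E(X)$, a
product of exponentially many determinants \cite{GCT1}. The arithmetic $P$ vs.\
$NP$ conjecture says that $E(X)$ has no small arithmetic circuits. Mulmuley
\cite{flip} calls a proof of such a lower bound {\em explicit} if it supplies
short certificates of hardness, called {\em obstructions}, that can be
constructed, verified and decoded in polynomial time. Decoding yields a small
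set of inputs on which every small circuit makes a mistake. His flip theorems
derive explicit proofs from two assumptions: the hardness conjecture itself, and
black box derandomization of polynomial identity testing. The second is a major
open problem, which entails lower bounds of its own \cite{KI}.

Our main result (Theorem~\ref{tweak}) needs no derandomization. We construct in
polynomial time one integer matrix $X_n$ such that, if $NP\not\subseteq P/poly$,
every circuit of polynomial bit size takes the wrong value at $X_n$. Thus a proof
of $NP\not\subseteq P/poly$, by any method, is already an explicit proof of its
weak arithmetic implication. The obstruction sets have the least possible
cardinality. They also give an exact counterexample, a stronger form of decoding
that is defined but not treated in \cite{flip}.

The idea is that the value of $E$ at one integer matrix has exponentially many
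bits, and a circuit that gets this value right can be run modulo exponentially
many primes. We choose $X_n$ so that the prime divisors of $E(X_n)$ list the
satisfiable formulae of a given size. The congruences then do the work of a
hitting set.

For circuits with complex constants, and for their limits, we remove the
derandomization hypothesis and keep exactly the hardness hypothesis of
\cite{flip} (Theorems~\ref{tstrong} and \ref{tgeom}). The price is that the
inputs are algebraic numbers. In the uniform setting we get integer
counterexamples from arithmetic hardness alone (Theorem~\ref{tuniform}). We do
not get all three features together, namely nonuniform circuits, integer inputs
and arithmetic hardness as the only hypothesis. Section~\ref{sremains} says what
is left.

The closest earlier result is Theorem 4.2 of \cite{flip}. The later flip theorem
for design polynomials \cite{GS} also needs derandomization to be deterministic.
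In the boolean setting, small sets that refute all small circuits exist
\cite{LY}, but the algorithm of \cite{FPS} for finding them uses randomness and a
SAT oracle. The algorithm of \cite{atserias} is randomized and refutes one circuit
at a time. Those of \cite{GST,CJSW} refute one uniform algorithm at a time.
Deterministic refutation of circuits for SAT is known if one way functions exist
and exponential time needs exponential size circuits, and it is an open problem to
obtain it from the lower bound alone \cite{PS}. We know of no earlier deterministic
construction of a global obstruction set, for $E(X)$ or for SAT, from
$NP\not\subseteq P/poly$ alone.

Several ingredients are old. Running a short program for a huge integer modulo
another integer is how easy factorials lead to factoring algorithms; cf.\
\cite{lipton,BCSS}. Divisibility problems were shown to be $NP$-hard by Plaisted
\cite{plaisted}, and the vanishing of $E(X)$ by Gurvits \cite{gurvits}. Subset sum
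with fixed weights is due to Lobstein \cite{lobstein}. Padding a subset sum
instance until it meets a prime is a known device for proving that finding a
divisor in an interval is $NP$-hard. Koiran \cite{koiran} and B\"urgisser
\cite{burgisser} derive circuit lower bounds from hard integers, whereas we go in
the opposite direction. The hitting sets in Section~\ref{sstrong} combine the
method of Heintz and Schnorr \cite{HSchnorr} with conjugation of square roots, as
used in \cite{HM,CK}. It is also known that doubly exponential integers can serve
as generic points \cite{BCSS}.

Section~\ref{sdef} recalls the definitions, and Section~\ref{smain} states the
results. The main result is proved in Sections~\ref{sprimes} and \ref{sweak}, and
the arithmetic flip theorem in Sections~\ref{sself} and \ref{sstrong}.
Section~\ref{sgeom} gives the implication in algebraic geometry, and
Section~\ref{suniform} treats the uniform setting. The main result uses no
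algebraic geometry.

\section{Arithmetic hardness and the flip} \label{sdef}

\subsection{Arithmetic versions of the $P$ vs.\ $NP$ problem}

Fix $k\ge 3$. Let $X$ be an $n\times kn$ variable matrix whose columns form $n$
{\em blocks}, the $i$-th block being $X_i^1,\ldots,X_i^k$. For
$\sigma:\{1,\ldots,n\}\to\{1,\ldots,k\}$, let $\det_\sigma(X)$ be the determinant
with columns $X_1^{\sigma(1)},\ldots,X_n^{\sigma(n)}$, and let
\[ E(X)=\prod_\sigma {\det}_\sigma(X). \]
(In \cite{flip}, $n$ counts entries and not rows. The difference is polynomial.)

Circuits use the binary operations $+,-,\times$. The {\em size} of a circuit is
its number of nodes. The {\em bit size} of a circuit over $\Q$ is its size plus
the total bit length of its constants. Let $\Sigma_m$ be the set of polynomials
computed by circuits over $\C$ of size at most $m$. They have degree at most
$2^m$. Let $\bar\Sigma_m$ be the closure of $\Sigma_m$ in the complex topology.

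Let $f$ be $E$ or the $n\times n$ permanent, and let $m=\poly(n)$. The {\em weak
arithmetic} hardness conjecture says that $f$ has no circuit of bit size $m$. The
{\em arithmetic} conjecture says that $f\notin\Sigma_m$, and the {\em strong
arithmetic} conjecture that $f\notin\bar\Sigma_m$. In the permanent vs.\
determinant problem, circuits are replaced by $m\times m$ determinants of affine
linear forms.

A lower bound can be asserted for all large $n$, as in \cite{flip}, or for
infinitely many $n$. Our nonuniform theorems hold under either reading, applied to
the hypothesis and the conclusion alike.

\subsection{Explicit proofs}

Following Section 3 of \cite{flip}, a hardness conjecture for $f$ has an {\em
explicit proof} if there are sets ${\cal O}_{n,m}$ of bit strings with the
following properties. Here polynomial means polynomial in $n$, $m$ and the length
of the string.

\begin{description}
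\item[F0:] ${\cal O}_{n,m}$ contains a string of length $\poly(n,m)$.
\item[F1:] (a) From $s\in{\cal O}_{n,m}$ one can compute in polynomial time a {\em
global obstruction set} $S_{n,m}(s)$. This is a set of inputs that contains, for
every circuit $C$ within the bound $m$, an $X$ with $C(X)\ne f(X)$. (b) Given $C$
as well, one can compute in polynomial time a subset of size $O(1)$ that contains
such an $X$. The stronger form (b$'$) asks for such an $X$ itself.
\item[F2:] There are $2^{\Omega(m)}$ strings of length $\poly(n,m)$ in ${\cal
O}_{n,m}$ whose global obstruction sets are pairwise disjoint.
\item[F3:] Membership in ${\cal O}_{n,m}$ is decidable in polynomial time.
\item[F4:] A member of ${\cal O}_{n,m}$ is computable in $\poly(n,m)$ time.
\end{description}

When complex constants are allowed, the algorithm in F1 (b) has $C$ as an oracle
and performs complex arithmetic at unit cost. Let $\psi_s$ be the linear map that
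sends a polynomial to the tuple of its values on $S_{n,m}(s)$. The strong setting
has one more property.

\begin{description}
\item[G:] $\psi_s(f)$ is outside the closure of the image under $\psi_s$ of the
class of functions being refuted.
\end{description}

\section{Main results} \label{smain}

\subsection{Weak arithmetic setting}

Let $B(v)$ be the least size of a boolean circuit that decides satisfiability of
3-CNF formulae in $v$ variables.

\begin{theorem}[Flip, nonuniform weak arithmetic] \label{tweak}
There are a constant $c$ and a deterministic polynomial time algorithm that maps
$1^n$ to an $n\times kn$ integer matrix $X_n$, with entries of $O(n)$ bits, such
that the following hold.

\noindent (a) If a circuit $C$ over $\Q$ of bit size $m$ satisfies
$C(X_n)=E(X_n)$, then $B(\lfloor (n/c)^{1/3}\rfloor)=O(mn^5)$.

\noindent (b) Assume $NP\not\subseteq P/poly$. Then the weak arithmetic hardness
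of $E(X)$ has an explicit proof satisfying F0--F4 and F1 (b$'$). Each of its
global obstruction sets consists of one integer matrix, and $\{X_n\}$ is one of
them for every polynomial $m$.
\end{theorem}

Theorem 4.2 of \cite{flip} assumes the weak arithmetic hardness of $E(X)$, which
follows from $NP\not\subseteq P/poly$, together with a derandomization hypothesis.
For F2 it needs a further conjecture or a richer family of hitting sets.
Theorem~\ref{tweak} replaces all of these by the one boolean conjecture at which
the theory is aimed.

\subsection{Arithmetic setting}

Call a matrix {\em radical} if each entry is an integer plus a sum of square roots
of distinct primes. It is specified by listing these integers and primes.

\begin{theorem}[Flip, nonuniform arithmetic] \label{tstrong}
Let $f$ be $E$ or the permanent. Given $n$, $m$ and an integer $0\le s<2^m$, one
can compute in $\poly(n,m)$ time a set $S_{n,m}(s)$ of radical matrices with the
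following properties, which hold unconditionally.

\noindent (a) The sets for different $s$ are disjoint.

\noindent (b) Given an oracle for any $g\in\bar\Sigma_m$ with $g\ne f$, and the
entries of these matrices as complex numbers, one can find $X\in S_{n,m}(s)$ with
$g(X)\ne f(X)$ by $\poly(n,m)$ oracle calls, arithmetic operations and equality
tests.

\noindent (c) $\psi_s$ maps every closed subset of $\bar\Sigma_m$ onto a closed set.

Consequently, if an arithmetic or strong arithmetic conjecture of
Section~\ref{sdef} is true, it has an explicit proof with radical inputs that
satisfies F0--F4 and F1 (b$'$), and in the strong case also G.
\end{theorem}

This is Theorem 4.3 of \cite{flip} with the derandomization hypothesis deleted,
exact decoding added, and integer inputs replaced by radical ones. It does not
derandomize identity testing, because the entries together generate a field of
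exponential degree.

\subsection{Uniform setting}

\begin{theorem}[Flip, uniform] \label{tuniform}
Let $C_n$ be circuits over $\Z$ that are generated from $1^n$ in polynomial time.
Suppose that $C_n$ fails to compute $E(X)$ for infinitely many $n$. Then a
deterministic polynomial time algorithm maps $1^n$ to an integer matrix $X$ such
that $C_n(X)\ne E(X)$ for infinitely many $n$.
\end{theorem}

In \cite{flip}, efficient diagonalization within an $O(1)$ factor is deduced from
derandomization. Here it is exact and needs no such hypothesis, but it is
guaranteed only for infinitely many $n$.

\section{The prime divisors of one value of $E(X)$} \label{sprimes}

In this section $\Phi(x,w)$ is a boolean circuit of NAND gates with $t$ nodes,
inputs included. The first input $x$ has $r\ge1$ bits, and we identify it with an
integer in $[0,2^r)$. Let
\[ L=\{x : \Phi(x,w)=1 \mbox{ for some } w\}. \]
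We first express $L$ as a subset sum problem in which only the target depends on
$x$; cf.\ \cite{lobstein}.

\begin{lemma} \label{lsubset}
One can compute from $\Phi$ in polynomial time an integer $b$ with $r<b\le 3t+1$,
at most $2t$ nonnegative integers $c_i$ with $\sum_i c_i<2^b$, and an integer
$T\ge0$, such that for every $x$ we have $T+x<2^b$, and $x\in L$ iff $T+x$ is a
subset sum of the $c_i$.
\end{lemma}

\proof
Introduce a $0/1$ variable $y_u$ for each node $u$. Let $y_1,\ldots,y_r$ belong to
the bits of $x$, and $y_{\rm out}$ to the output. Number the gates
$j=1,\ldots,\gamma$, and give each a further $0/1$ variable $\eta_j$. If gate $j$
is the node $z$, with children $u$ and $u'$, let
\[ \lambda_j=y_u+y_{u'}+2y_z+\eta_j . \]
Then $0\le\lambda_j\le5$. Checking the cases shows that $\lambda_j=3$ for some
$\eta_j$ iff $y_z$ is the NAND of $y_u$ and $y_{u'}$. Let the $c_i$ be the
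coefficients of the linear form
\[ \Lambda=\sum_{i=1}^r 2^{i-1}y_i+2^ry_{\rm out}
   +2^{r+1}\sum_{j=1}^{\gamma}8^{j-1}\lambda_j . \]
Put $b=r+1+3\gamma$ and $T=2^r+3\cdot2^{r+1}\sum_{j=1}^\gamma 8^{j-1}$.

The subset sums of the $c_i$ are the values of $\Lambda$ at $0/1$ assignments. No
carries occur between the displayed terms, so $\Lambda<2^b$. For the same reason,
$\Lambda=T+x$ iff $y_1,\ldots,y_r$ are the bits of $x$, $y_{\rm out}=1$, and every
$\lambda_j$ is $3$. Such an assignment exists iff $x\in L$. \qed

\medskip
Now put
\[ h=2b+2,\qquad Q=2^{h+b},\qquad y(x)=Q+2^h(T+x), \]
and let $I_x=\{y(x)+a: 0\le a<2^h\}$. This is an interval of integers inside
$[Q,2Q)$.

\begin{prop} \label{pdiv}
For $n\ge 8t+5$ one can compute in polynomial time an $n\times kn$ integer matrix
$X(\Phi,n)$, with entries of $O(t)$ bits, whose value $N=E(X(\Phi,n))$ has the
following properties.
\begin{enumerate}
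\item If $x\in L$, every integer in $I_x$ divides $N$.
\item If $x\notin L$, no prime in $I_x$ divides $N$.
\end{enumerate}
\end{prop}

\proof
Let $a_1,\ldots,a_{n-1}$ consist of the numbers $2^hc_i$, the numbers
$1,2,4,\ldots,2^{h-1}$, and zeros. There is room for them, since
$2t+h\le 8t+4$. With $e_i$ the standard basis vectors, define the columns by
\[ X_i^1=e_i+a_ie_n,\qquad X_i^2=\cdots=X_i^k=e_i \qquad (i<n), \]
\[ X_n^1=\cdots=X_n^k=Qe_n-(e_1+\cdots+e_{n-1}). \]
For any $\sigma$, adding the first $n-1$ chosen columns to the last one gives a
triangular matrix. Hence
\[ {\det}_\sigma(X)=Q+\sum_{i<n,\ \sigma(i)=1}a_i . \]
So the factors of $N$ are, with positive multiplicities, exactly the numbers
$Q+2^hU+a$, where $U$ is a subset sum of the $c_i$ and $0\le a<2^h$. They all lie
in $[Q,2Q)$.

If $x\in L$, then $U=T+x$ occurs, and every member of $I_x$ is a factor. If
$x\notin L$, no factor lies in $I_x$. A prime $q\in I_x$ that divides $N$ must
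divide a factor. That factor is less than $2Q\le2q$, so it equals $q$, a
contradiction. \qed

\medskip
The padding by $h$ bits ensures that $I_x$ contains many primes. We use Ingham's
theorem \cite{ingham}: for fixed $5/8<\theta<1$, the number of primes in
$(y,y+y^\theta]$ is $(1+o(1))\,y^\theta/\ln y$ as $y\to\infty$.

\begin{lemma} \label{lprimes}
If $b$ is large enough, every $I_x$ contains at least $2^h/(6b)$ primes.
\end{lemma}

\proof
For $y=y(x)$ we have $2^{3b+2}\le y<2^{3b+3}$, and hence $2^{h-1}<y^{2/3}<2^h$.
So $I_x$ contains all the integers in $(y,y+y^{2/3}]$. By Ingham's theorem, at
least $(1-o(1))\,2^{h-1}/((3b+3)\ln2)$ of them are prime. \qed

\section{Flip in the weak arithmetic setting} \label{sweak}

In this section we prove Theorem~\ref{tweak}. We keep the notation of
Section~\ref{sprimes}.

\subsection{From one integer to a boolean circuit}

\begin{prop} \label{pboolean}
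If a circuit over $\Q$ of bit size $m$, with no variables, computes
$N=E(X(\Phi,n))$, then $L$ has a boolean circuit of size $O(mt^4)$.
\end{prop}

\proof
Every function of $r$ bits has a circuit of size $O(r2^r)$, and $r<b$. So we may
assume that $m<2^r$ and that $b$ is large.

Represent each value in the given circuit by a numerator and a denominator, and
use the usual formulae for fractions, without cancellation. This gives a circuit
over $\Z$ of bit size $O(m)$ for the integer $NW$, where $W$ is a product of
powers of the denominators of the constants. At most $m$ primes divide $W$.

If $x\in L$, every $q\in I_x$ divides $NW$, by Proposition~\ref{pdiv}. If
$x\notin L$, then by Proposition~\ref{pdiv} and Lemma~\ref{lprimes} the number of
$q\in I_x$ that do not divide $NW$ is at least
\[ \frac{2^h}{6b}-2^r\ \ge\ \frac{2^h}{7b}. \]

We now fix the choice of $q$ as in \cite{adleman}. Let $R=7b(r+1)$, and choose
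$\alpha_1,\ldots,\alpha_R$ independently and uniformly from
$\{0,\ldots,2^h-1\}$. For a fixed $x\notin L$, the probability that every
$y(x)+\alpha_i$ divides $NW$ is at most
\[ \Big(1-\frac1{7b}\Big)^R\le e^{-(r+1)}<2^{-r}. \]
Hence there is a choice of the $\alpha_i$ such that, for all $x$,
\[ x\in L\iff NW\equiv0 \pmod{y(x)+\alpha_i}\ \mbox{ for all } i\le R . \]

Each congruence is tested by running the circuit for $NW$ modulo
$y(x)+\alpha_i$, a number of $O(t)$ bits. This takes $O(m)$ modular operations,
including the reduction of the constants by Horner's rule. Each operation costs
$O(t^2)$ gates. Since $R=O(t^2)$, the total is $O(mt^4)$. \qed

\subsection{Proof of Theorem~\ref{tweak}}

Encode a 3-CNF formula in $v\ge3$ variables by $r=8\binom v3$ bits, one for each
possible clause. Let $\Phi_v(x,w)$ test whether the assignment $w$ satisfies every
clause present in $x$. This circuit has $t=O(v^3)$ nodes and can be constructed in
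polynomial time. Choose an integer $c$ with $8t+5\le cv^3$ for all $v\ge3$. For
large $n$, put
\[ v(n)=\lfloor(n/c)^{1/3}\rfloor,\qquad X_n=X(\Phi_{v(n)},n). \]

\noindent (a) Substitute the entries of $X_n$ for the variables of $C$. The result
has bit size $O(mn)$ and computes $E(X_n)$. Now apply Proposition~\ref{pboolean},
with $t\le n$.

\medskip
\noindent (b) Let ${\cal O}_{n,m}$ consist of all $m$-bit strings $s$, read as
integers. Let $X_n(s)$ be obtained from $X_n$ by adding $s$ times the first row to
the second, and put $S_{n,m}(s)=\{X_n(s)\}$. A row operation of this kind
preserves every $\det_\sigma$. Hence $E(X_n(s))=E(X_n)$.

Suppose that a circuit $C$ of bit size at most $m$ satisfies
$C(X_n(s))=E(X_n(s))$. The entries of $X_n(s)$ have $O(n+m)$ bits, so
substitution gives a circuit of bit size $O(m(n+m))$ for $E(X_n)$. By
Proposition~\ref{pboolean},
\begin{equation} \label{eqB}
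B(v(n))=O\big(m(n+m)n^4\big).
\end{equation}
Let $m$ be polynomial in $n$. Then the right side is polynomial in $v(n)$, and
$v(n)$ takes every large value. So if $NP\not\subseteq P/poly$, then (\ref{eqB})
fails for infinitely many $n$. It fails for all large $n$ if $B(v)$ exceeds every
polynomial for all large $v$. For these $n$ we verify the properties.

\noindent {\bf F0, F3, F4:} These are immediate from the definition of ${\cal
O}_{n,m}$.

\noindent {\bf F1:} The matrix $X_n(s)$ is computable in polynomial time. We have
just shown that it is a counterexample to every $C$. The decoder in (b$'$) outputs
it without reading $C$.

\noindent {\bf F2:} The first row of $X_n$ is nonzero, so the $2^m$ matrices
$X_n(s)$ are distinct.

Finally, $X_n(0)=X_n$. This proves Theorem~\ref{tweak}. \qed

\section{Downward self reducibility} \label{sself}

The remaining results need identities whose failure locates an error exactly. For
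the permanent we use the Laplace expansion, as in \cite{KI}. For $E(X)$, the tests
in \cite{flip} use symmetries and only confine an error to a pair of points. We
observe that $E(X)$ is downward self reducible as well. Below, $g$ is any
polynomial in the entries of $X$.

\medskip
\noindent {\em The function $E(X)$.} For $0\le i\le n$, let $\pi_iX$ be obtained
from $X$ by replacing each block after the $i$-th with $k$ copies of its first
column. For $i\ge1$, let $\pi_{i,j}X$ be obtained from $\pi_iX$ by replacing the
$i$-th block with $k$ copies of $X_i^j$. Put
\[ R_0(g)=g(\pi_0X)-\det(X_1^1,\ldots,X_n^1)^{k^n},\qquad
   R_i(g)=g(\pi_iX)^k-\prod_{j=1}^kg(\pi_{i,j}X). \]

\noindent {\em The permanent.} For $1\le i\le n$, let $Y_i$ be the top left
$i\times i$ submatrix of $X=(x_{ij})$, and let $\pi_iX=\diag(Y_i,I)$. For $i\ge2$
and $j\le i$, let $\pi_{i,j}X=\diag(Y_{i,j},I)$, where $Y_{i,j}$ is $Y_i$ without
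its $i$-th row and $j$-th column. Put
\[ R_1(g)=g(\pi_1X)-x_{11},\qquad
   R_i(g)=g(\pi_iX)-\sum_{j=1}^ix_{ij}\,g(\pi_{i,j}X). \]

In both cases $\pi_n$ is the identity, and every $\pi_i$ preserves the top left
entry. The images $L_i$ of the $\pi_i$ form an increasing chain of affine spaces,
and $\pi_{i,j}X\in L_{i-1}$.

\begin{lemma} \label{lself}
Let $f$ be $E$ or the permanent, and let $g\ne f$. Then some $R_i(g)$ is a nonzero
polynomial. If $i$ is the least such index, and $R_i(g)$ is nonzero at a point
$H$, then $g(\pi_iH)\ne f(\pi_iH)$.
\end{lemma}

\proof
We first check that $R_i(f)=0$ for all $i$. This is clear for the permanent and
for $R_0(E)$. For $i\ge1$ let $P_j=\prod_{\sigma(i)=j}\det_\sigma(\pi_iX)$. Then
$E(\pi_iX)=\prod_jP_j$ and $E(\pi_{i,j}X)=P_j^k$. Hence $R_i(E)=0$.

Next we show, by induction on $i$, that if the tests up to $R_i(g)$ vanish
identically, then $g=f$ on $L_i$. This is clear for the first index, and the
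induction step is clear for the permanent. For $E$, the induction hypothesis and
$R_i(g)=R_i(E)=0$ give $g^k=E^k$ on the linear space $L_i$. Therefore $g=\omega E$
on $L_i$, for a root of unity $\omega$. On $L_0\subseteq L_i$ we have $g=E$, and
$E$ is not identically zero there. So $\omega=1$.

Since $L_n$ is the whole space and $g\ne f$, some $R_i(g)$ is nonzero. For the
least such $i$, the polynomials $g$ and $f$ agree at all the points $\pi_{i,j}H$
that occur in the test. If they also agreed at $\pi_iH$, we would have
$R_i(g)(H)=R_i(f)(H)=0$. \qed

\medskip
The determinant has division free circuits of polynomial size, and its $k^n$-th
power is obtained by repeated squaring. Hence there is an $m'=\poly(n,m)$, with
$m'\ge m$, such that $R_i(g)\in\Sigma_{m'}$ for all $g\in\Sigma_m$ and all $i$.
The map $g\mapsto R_i(g)$ is continuous, so
\begin{equation} \label{eqR}
g\in\bar\Sigma_m\ \Longrightarrow\ R_i(g)\in\bar\Sigma_{m'} .
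\end{equation}

\section{Flip in the arithmetic setting} \label{sstrong}

In this section we prove Theorem~\ref{tstrong}.

\subsection{Hitting sets made of square roots}

We use three classical facts.
\begin{enumerate}
\item The closure of the image of a polynomial map of degree at most $D$ on $\C^P$
is an irreducible variety of dimension at most $P$ and degree at most $D^P$. This
closure is the same in the complex and Zariski topologies \cite{HSieveking,BCS}.
\item If an irreducible projective variety $W$ is not contained in a hyperplane,
the components of their intersection have dimension $\dim W-1$, and their degrees
add up to at most $\deg W$ \cite{BCS}.
\item The number $1$ and the square roots of the primes are linearly independent
over $\Q$. Any change of signs of finitely many of these roots is induced by an
automorphism of the field they generate \cite{besicovitch}, and hence by an
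automorphism of $\C$.
\end{enumerate}

Let $V$ be the space of polynomials of degree at most $d$ in $\nu$ variables. Let
$\varphi_1,\ldots,\varphi_u:\C^p\to V$ be polynomial maps of degree at most $e$
with rational coefficients. Let $Z$ be the closure of the set of all scalar
multiples of their values. Put
\[ l=\lceil\log_2u+(p+1)\log_2(4e+4)\rceil+1,\qquad \rho=\lceil\log_24d\rceil . \]
Index the first $l\nu\rho$ primes as $q_{j,a,b}$. For $s\in\Z$ and $j\le l$, let
$H_j(s)\in\C^\nu$ be the point whose $a$-th coordinate is
\[ s+\sum_{b=1}^\rho\sqrt{q_{j,a,b}} . \]

\begin{lemma} \label{lhit}
No nonzero $g\in Z$ vanishes at all of $H_1(s),\ldots,H_l(s)$.
\end{lemma}

\proof
Let $\Gamma_j$ be the set of points obtained from $H_j(s)$ by changing the signs
of the roots. By fact 3, it is a product of $\nu$ sets, each of size
$2^\rho\ge4d$. We first find a hitting set with one point in each $\Gamma_j$.

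For a Zariski closed set $Y\subseteq P(V)$, let
$\mu(Y)=\sum_W4^{\dim W}\deg W$, summed over the irreducible components of $Y$.
Applying fact 1 to the maps $(\lambda,c)\mapsto\lambda\varphi_i(c)$ gives
\[ \mu(P(Z))\le u(4e+4)^{p+1}<2^l . \]
Choose $H\in\Gamma_j$ at random, and intersect $Y$ with the hyperplane
$\{g:g(H)=0\}$. Fix a component $W$ and a polynomial $g$ representing a point of
$W$. By the Schwartz--Zippel lemma, $g(H)=0$ with probability at most $1/4$. If
$g(H)\ne0$, then by fact 2 the contribution of $W$ to $\mu$ is divided by at least
$4$. In no case does it grow. So the expected value of $\mu$ after the
intersection is at most $\mu(Y)/2$.

We can therefore choose $H_j'\in\Gamma_j$ one after another so that $\mu$ is at
least halved each time. After $l$ steps $\mu<1$, and the intersection is empty.
Thus no nonzero $g\in Z$ vanishes at all the $H'_j$.

Different points use different primes. So by fact 3 there is one automorphism
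$\alpha$ of $\C$ with $\alpha(H_j(s))=H'_j$ for all $j$. Let $\alpha$ act on $V$
through the coefficients. This action is a homeomorphism in the Zariski topology.
It preserves the set of multiples of values of the $\varphi_i$, since these maps
have rational coefficients. Hence it preserves $Z$. If $g\in Z$ vanishes at all
the $H_j(s)$, then $\alpha(g)\in Z$ vanishes at all the $H'_j$. So $\alpha(g)=0$,
and $g=0$. \qed

\subsection{Proof of Theorem~\ref{tstrong}}

Let $m'$ be as in (\ref{eqR}). A circuit of size at most $m'$ whose constants are
left unspecified defines a polynomial map from its constants to the space of
polynomials. This map has integer coefficients and degree at most $2^{m'}$. There
are at most $u=2^{\poly(n,m)}$ such circuits. Apply Lemma~\ref{lhit} to these
maps, with $p=m'$ and $d=e=2^{m'}$. Then $Z$ is a closed cone containing
$\bar\Sigma_{m'}$, and $l$ and $\rho$ are $\poly(n,m)$. Regard the points $H_j(s)$
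as matrices, and let
\[ S_{n,m}(s)=\{\pi_iH_j(s) : \mbox{all } i \mbox{ and } j\}. \]
This set of radical matrices is computable in $\poly(n,m)$ time. It contains every
$H_j(s)$.

\medskip
\noindent (a) The top left entry of every member is $s$ plus a sum of square roots
of primes. By fact 3 this entry determines $s$.

\medskip
\noindent (b) Using the oracle, evaluate every $R_i(g)$ at every $H_j(s)$. By
(\ref{eqR}) and Lemma~\ref{lhit}, $R_i(g)$ is a nonzero polynomial iff one of its
values is nonzero. Take the least such $i$, and a $j$ that gives a nonzero value.
By Lemma~\ref{lself}, $\pi_iH_j(s)$ is a counterexample.

\medskip
\noindent (c) Let $K\subseteq\bar\Sigma_m$ be closed, and let $g_1,g_2,\ldots\in K$
be such that $\psi_s(g_i)$ converges. If the $g_i$ were unbounded, a subsequence
of $g_i/\|g_i\|$ would converge to a nonzero element of $Z$ in the kernel of
$\psi_s$. This contradicts Lemma~\ref{lhit}. So a subsequence of the $g_i$
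converges to some $g\in K$, and $\psi_s(g)$ is the given limit.

\medskip
For the last assertion let ${\cal O}_{n,m}$ consist of all $m$-bit strings. Then
F0, F3 and F4 are immediate, and (a) gives F2. The hardness conjecture says that
every $g$ in the class being refuted differs from $f$. So (b) gives F1, including
(b$'$). In the strong case the class is closed. Its image omits $\psi_s(f)$ by (b)
and is closed by (c), which gives G. The permanent vs.\ determinant problem is
included, since $m\times m$ determinants of affine linear forms lie in
$\Sigma_{\poly(n,m)}$. \qed

\section{Implication in algebraic geometry} \label{sgeom}

Let $Y$ be an $m\times m$ variable matrix, viewed as a vector of length $m^2$. Let
$\Delta$ be the closure of the $GL_{m^2}(\C)$-orbit of $\det(Y)$ in the projective
space of forms of degree $m$. Theorem 9.2 of \cite{flip} separates the padded
permanent from $\Delta$ by an explicit linear map, assuming strong hardness and
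strong derandomization. With algebraic entries, one map separates every rational
form that lies outside $\Delta$.

\begin{theorem}[Flip] \label{tgeom}
In $\poly(m)$ time one can construct $l=O(m^4\log m)$ radical $m\times m$ matrices,
whose entries are algebraic integers of degree less than $8m$, with the following
property. Evaluation at these matrices defines a morphism
$\hat\psi:\Delta\to P(\C^l)$ with closed image. For every nonzero form
$f\notin\Delta$ of degree $m$ with rational coefficients, $\hat\psi(f)$ is defined
and lies outside $\hat\psi(\Delta)$.
\end{theorem}

\proof
Let $f$ be any rational form of degree $m$. Apply Lemma~\ref{lhit} to the map
$(A,\lambda)\mapsto\det(AY)+\lambda f$, where $A$ is an $m^2\times m^2$ matrix.
Here $u=1$, $p=m^4+1$ and $d=e=m$. The points $H_j(0)$ do not depend on $f$, and
their entries have degree at most $2^\rho<8m$. Let $\psi$ be evaluation at these
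points.

The cone $Z$ contains $g-\lambda f$ for all $\lambda$ and all $g$ in the cone over
$\Delta$. Hence $\psi(g)=\lambda\psi(f)$ implies $g=\lambda f$. Taking $\lambda=0$
shows that $\hat\psi$ is defined on $\Delta$, and taking $g=0$ shows that it is
defined at $f\ne0$. The same implication shows that
$\hat\psi(f)\in\hat\psi(\Delta)$ forces $f\in\Delta$. The image of a projective
variety under a morphism is closed. \qed

\medskip
Each entry here has polynomial bit length even when specified by its minimal
polynomial. If rational entries of polynomial bit length are required,
derandomization is part of the conclusion: evaluation defines a morphism on
$\Delta$ only if the points form a hitting set for $\Delta$. Such hitting sets can
be constructed in polynomial space \cite{FS,GSS} and, by recent work, in the
counting hierarchy \cite{BSTW,AHPS}. We do not improve those bounds.

\section{Flip in the uniform setting} \label{suniform}

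In this section we prove Theorem~\ref{tuniform}. There are two cases.

Suppose first that $P=NP$. Each $R_i(C_n)$ has a circuit over $\Z$ that can be
constructed in polynomial time. Such a polynomial is nonzero iff it is nonzero
modulo $q$ at $H$, for some integer $q$ and integer point $H$ of polynomial bit
length. So we can find in polynomial time the least $i$ with $R_i(C_n)\ne0$, and
such an $H$. By Lemma~\ref{lself}, $\pi_iH$ is a counterexample whenever $C_n$
does not compute $E(X)$.

Now suppose that $P\ne NP$. We use the following theorem of Gutfreund, Shaltiel
and Ta-Shma \cite{GST}; see also \cite{CJSW}. For every polynomial time algorithm
${\cal A}$, there is a polynomial time algorithm that maps $1^\ell$ to an instance
of SAT of length $\ell$ on which, for infinitely many $\ell$, ${\cal A}$ errs. We
must build ${\cal A}$ from the circuits $C_n$ deterministically, so we reduce SAT
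to divisibility by a small prime.

The gate equations in Lemma~\ref{lsubset} turn an instance $\phi$ of length $\ell$
into an integer linear system $A\epsilon=z$, with bounded coefficients, that has a
solution $\epsilon\in\{0,1\}^\nu$ iff $\phi$ is satisfiable. Choose an integer
$M=\poly(\ell)$ that exceeds $|(A\epsilon-z)\cdot(A\epsilon'-z)|$ for all $0/1$
vectors $\epsilon,\epsilon'$. Let
\[ \beta(\epsilon,\epsilon')=(A\epsilon-z)\cdot(A\epsilon'-z)
   +M\sum_i(\epsilon_i+\epsilon'_i-2\epsilon_i\epsilon'_i). \]
On $0/1$ vectors we have $0\le\beta<(\nu+1)M$, and $\beta=0$ iff
$\epsilon=\epsilon'$ solves the system. Find a prime $q\ge(\nu+1)M$ by exhaustive
search.

Write $\beta={\bf 1}^tDFD'{\bf 1}$, where $D=\diag(1,\epsilon)$,
$D'=\diag(1,\epsilon')$, $F$ is an integer matrix and ${\bf 1}$ is the vector of
ones. Taking the Schur complement of the last diagonal entry gives
\[ \beta=\det\begin{pmatrix}
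I&-D&0&0&0\\ 0&I&-F&0&0\\ 0&0&I&-D'&0\\ 0&0&0&I&-{\bf 1}\\ {\bf 1}^t&0&0&0&0
\end{pmatrix}. \]
Each variable occurs in one column, and no column contains two variables. Pad this
matrix with an identity block to order $n(\ell)$, where $n(\ell)$ is a fixed
increasing polynomial. Let the $i$-th block of $X_\phi$ list the $i$-th column with
its variable, if any, set to $0$ and to $1$, repeated to fill $k$ columns.

The numbers $\det_\sigma(X_\phi)$ are exactly the values of $\beta$ on $0/1$
vectors. Hence $q$ divides $E(X_\phi)$ iff $\phi$ is satisfiable. Let ${\cal A}$
accept $\phi$ iff $C_{n(\ell)}(X_\phi)\equiv0\pmod q$. This takes polynomial time.
Whenever ${\cal A}$ errs on $\phi$, the matrix $X_\phi$ is a counterexample to
$C_{n(\ell)}$. The theorem quoted above supplies such a $\phi$ for infinitely many
$\ell$. \qed

\section{What remains} \label{sremains}

The ideal flip theorem would deduce the conclusion of Theorem~\ref{tweak} (b), or
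its analogue for sets of polynomial size, from the weak arithmetic hardness of
$E(X)$ alone. We have not proved this. Theorem~\ref{tweak} covers the case
$NP\not\subseteq P/poly$. If $P=NP$, hitting sets can be constructed in polynomial
time, and the theorem of \cite{flip} applies. Apart from the distinction between
infinitely many and almost all $n$, the case left is the one in which $P\ne NP$
but $NP\subseteq P/poly$.

A black box arithmetic reduction is unlikely to settle this case. Given a set $S$
of integer matrices, interpolation along a separating linear form gives a circuit
over $\Q$ of size $\poly(n,|S|)$, with very long constants, that agrees with $E$ on
$S$. Suppose that a small arithmetic oracle circuit could compute $E$, even in
dimension $n^{\Omega(1)}$, from every polynomial that agrees with $E$ on $S$. Then
$E$ would have small circuits over $\Q$. Our reduction escapes this because it
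reads the value through its residues and produces a boolean circuit. Converting
boolean algorithms back into arithmetic circuits is a well known difficulty
\cite{KP}.

The argument of Section~\ref{sweak} does not extend to the permanent, whose values
have only polynomially many bits. Nor does it extend to unrestricted constants,
since one constant can store $E(X_n)$. In those settings, explicit proofs with
integer inputs and no derandomization hypothesis remain open.

\end{document}
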